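# Spin density waves and vortex lattices of two-component bosons on the Harper-Hofstadter ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two species of hard-core bosons with repulsion $U$ on a two-leg ladder with flux $\phi$. Their ordered phases were previously known from simulations at one flux per filling. At quarter filling and strong rung hopping $t_y$, we obtain the spin density wave boundary for every flux and every finite $U$. The order appears for $\phi>\pi/2$ if the species see the same field, and for $\tan^2(\phi/2)>1+U/2t_y$ if they see opposite fields. In an open part of each region, we prove long-range order and a gap uniformly in the ladder length. Near $\phi=\pi/2$ and at large $U$, frustrated superexchange produces a gapped vortex lattice without spin density order. For arbitrary hoppings and equal fields, we prove that the order or the spin gap must vanish as $U\to\infty$. At half filling, bosonization shows that the vortex Mott insulator is unstable at infinitesimal $U$. For opposite fields at large $U$, it locates an Ising transition at which the spin density wave ends.

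## I. Introduction

Synthetic gauge fields allow neutral atoms to move like charged particles in a strong magnetic field. The two-leg ladder is the smallest lattice on which the flux matters, and both chiral currents and interaction effects have been observed in it [1]. One species of bosons on this ladder forms Meissner phases, with currents only along the legs, and vortex phases, with currents also on the rungs [2]. For hard-core bosons, either type can be a superfluid or a Mott insulator [3].

Chen, Tu, Wu, and Xu [4] added a second species and applied the density matrix renormalization group to 60 rungs with equal leg and rung hoppings. At half filling and $\phi=4\pi/5$, they reported a transition from the vortex Mott insulator to a spin density wave (SDW) at $U\approx0.3$. The SDW ended at $U\approx5$ for equal fields and persisted for opposite fields, where the large-$U$ spin model was left unsolved. At quarter filling and $\phi=2\pi/5$, they found a gapped vortex phase with SDW order for equal fields and $U\gtrsim18$, and no transition for opposite fields. A later cluster mean-field study of soft-core bosons found Mott, superfluid, and counterflow superfluid phases [5]. Neither work gives the flux dependence of the SDW or proves that it survives on an infinite ladder.

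In this paper, we treat the infinite ladder analytically. Our main result is the quarter-filled phase diagram at strong rung hopping, with closed-form boundaries and a rigorous proof of the SDW. It contains an SDW for opposite fields and a vortex lattice without SDW order, neither of which was seen at this filling in Ref. [4]. We also examine the large-$U$ regions left open there, and we find that the threshold $U\approx0.3$ should be a finite-size crossover.

Several ingredients have precedents. Strong-rung expansions were used for one bosonic species [3] and for fermions without flux [6], where weak dimerization has also been reported. Barbiero *et al.* [7] related a Majumdar-Ghosh state to a vortex lattice of one species, with frustration in the hopping instead of the superexchange. At half filling we use the Majorana theory of spin ladders [8] and a spectrum obtained in Ref. [9]. Jin and Starykh [10] showed that opposite twists on neighboring spin chains favor collinear order.

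Section II defines the model and methods, Sec. III presents the results, and Sec. IV concludes. The perturbative calculations and proofs are in the Appendices.

## II. Models and Methods

The ladder has legs $l=1,2$, an even number $L$ of rungs, and open ends. The Hamiltonian of Ref. [4] is gauge equivalent to

$$
\begin{aligned}
H={}&-t_x\sum_{\sigma,l,r}\left(e^{i\epsilon_l\phi_\sigma/2}a^\dagger_{\sigma,l,r+1}a_{\sigma,l,r}+{\rm H.c.}\right)\\
&-t_y\sum_{\sigma,r}\left(a^\dagger_{\sigma,1,r}a_{\sigma,2,r}+{\rm H.c.}\right)+U\sum_{l,r}n_{\uparrow,l,r}n_{\downarrow,l,r}.
\end{aligned}\tag{1}
$$

Each species is hard-core, $\epsilon_1=-\epsilon_2=1$, $\phi_\uparrow=\phi\in[0,\pi]$, and $\phi_\downarrow=\zeta\phi$. Equal and opposite fields correspond to $\zeta=+1$ and $-1$. Half filling means $N_\uparrow=N_\downarrow=L$, and quarter filling means $N_\uparrow=N_\downarrow=L/2$.

The model has a $\mathbb Z_2$ symmetry $X$, which exchanges the species and, for $\zeta=-1$, also the legs. We detect the SDW with $\delta n_{l,r}=n_{\uparrow,l,r}-n_{\downarrow,l,r}$ and $\delta n_r=\delta n_{1,r}+\delta n_{2,r}$.

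The two theorems below are rigorous. The other results are derived by degenerate perturbation theory or bosonization, and we state the limit in which each applies. The first theorem uses the following result of Del Vecchio, Fröhlich, Pizzo, and Rossi [11].

**Gap lemma.** *Let each site of an open chain carry the same operator $k_r\ge0$, with a nondegenerate zero eigenvalue and all other eigenvalues at least 1. Let $w_I$ be Hermitian operators on intervals $I$ of at most $n$ sites, with*

$$\pm w_I\le\eta\,(k_I+1),\qquad k_I=\sum_{r\in I}k_r .\tag{2}$$

*There is $\eta_0(n)>0$ such that, for $\eta<\eta_0$ and every chain length, $\sum_rk_r+\sum_Iw_I$ has a unique ground state and a gap of at least $1/2$.*

The on-site operator enters their estimates only through its gap, so $\eta_0$ does not depend on it. Yarotsky [12] proved an earlier translation-invariant version.

## III. Analytical Results

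### A. Half filling and weak repulsion

In the vortex Mott insulator at $U=0$, each species has one gapless mode, so the central charge is $c=2$ [3,4]. Let $\Theta_\sigma$ be the relative phase of the two legs, with its mean gradient $q_\sigma$ removed, and let $e^{i\Phi_\sigma}$ insert a vortex. If $e^{i\Phi_\sigma}$ has scaling dimension $\alpha$, then $e^{i\Theta_\sigma}$ has dimension $1/(4\alpha)$. The total density on a rung is gapped. Up to derivative terms, the leg imbalance and the rung current are [9]

$$n_{\sigma,1,r}-n_{\sigma,2,r}\simeq B(-1)^r\sin\Phi_\sigma,\qquad j^\perp_{\sigma,r}\propto\sin(q_\sigma r+\Theta_\sigma),\tag{3}$$

with a nonuniversal amplitude $B$.

The repulsion generates marginal terms, which shift $\alpha$ slightly, and the nonoscillating couplings

$$\delta H=\int dr\left[g_1\sin\Phi_\uparrow\sin\Phi_\downarrow+g_2\cos(\Theta_\uparrow-\zeta\Theta_\downarrow)\right].\tag{4}$$

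Equation (3) gives $g_1=UB^2/2$. The coupling $g_2$ is allowed by symmetry but starts at order $U^2$. To see this, note that the antiunitary map $a\leftrightarrow a^\dagger$ is a symmetry of one half-filled species. It reverses $n-\frac12$ and preserves the rung current and rung kinetic energy. The density therefore contains no $e^{\pm i\Theta}$ component.

The two terms in Eq. (4) have dimensions $2\alpha$ and $1/(2\alpha)$. Their product is one, so at least one term is relevant for every $\alpha$. Thus **the $c=2$ phase is unstable at $U=0^+$**. This argument applies to any hoppings that give a vortex Mott insulator at $U=0$, including those of Ref. [4].

When relevant, the two couplings set the energy scales $U^{1/(2-2\alpha)}$ and $U^{2/(2-1/(2\alpha))}$. The first dominates at small $U$ if

$$\alpha<\frac{1+\sqrt3}{4}\approx0.68 .\tag{5}$$

This holds for weak rungs and generic flux, where the legs have Luttinger parameter 1 and $\alpha\to1/2$. We have not computed $\alpha$ at $t_x=t_y$.

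Under condition (5), the $g_1$ term gives two sine-Gordon models for $\Phi_\uparrow\pm\Phi_\downarrow$, both gapped. Their minima are $(\Phi_\uparrow,\Phi_\downarrow)=\pm(\pi/2,-\pi/2)$. The dual fields are disordered, so the rung currents vanish, and

$$\Delta\propto U^{1/(2-2\alpha)},\qquad \langle\delta n_{l,r}\rangle\propto\pm\epsilon_l(-1)^r\,U^{\alpha/(2-2\alpha)},\tag{6}$$

where $\Delta$ is the gap. This is the checkerboard SDW of Ref. [4]. A finite ladder resolves the gap only above a crossover $U^*\propto L^{-(2-2\alpha)}$. The coupling $g_1$ is independent of $\zeta$, consistent with the same apparent threshold being found for both field directions.

### B. Half filling and opposite magnetic fields

For $U\gg t_x,t_y$, each site holds one boson. A bond with hopping amplitudes $\tau_\sigma$ gives the superexchange [13]

$$\frac{4|\tau|^2}{U}\left(S_i^zS_j^z-\frac14\right)-\frac2U\left(\tau_\uparrow\tau_\downarrow^*S_j^+S_i^-+{\rm H.c.}\right).$$

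The phases cancel for equal fields and add for opposite fields. After a sublattice rotation, the latter case becomes

$$H_{\rm spin}=J\sum_{l,r}\left[S^z_{l,r}S^z_{l,r+1}+\frac12\left(e^{i\epsilon_l\delta}S^+_{l,r+1}S^-_{l,r}+{\rm H.c.}\right)\right]+J'\sum_r\mathbf S_{1,r}\cdot\mathbf S_{2,r},\tag{7}$$

with $J=4t_x^2/U$, $J'=4t_y^2/U$, and $\delta=\phi$. Rotating every second rung by $\pi$ about $z$ shifts $\delta$ by $\pi$, so we may reduce $\delta$ to $|\delta|\le\pi/2$.

The chiral current is therefore odd and $\pi$-periodic in $\phi$. Its value at $4\pi/5$ is opposite to that at $\pi/5$, consistent with the current reversal in Ref. [4]. At $\phi=\pi$, Eq. (7) is the gapped Heisenberg ladder and has no SDW.

To find the transition, take $J'\ll J$ and move the twist onto the rungs. The staggered spins are $n_l^\pm\propto e^{\pm i\theta_l}$ and $n_l^z\propto\sin\varphi_l$, and the rung coupling is proportional to

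$$\cos(\theta_1-\theta_2+2\delta r)+\tfrac12\cos(\varphi_1-\varphi_2)-\tfrac12\cos(\varphi_1+\varphi_2).\tag{8}$$

All three terms have dimension one and refermionize as in Ref. [8]. The last gives a Dirac fermion whose mass $m_t$ is the triplet gap at $\delta=0$. The first two give another Dirac fermion with mass $M=2m_t$ and pairing $m_t$. The twist acts on it as a chemical potential $v\delta$, where $v=\pi J/2$.

The two branches of this quadratic Hamiltonian are given in Ref. [9]. Their product obeys

$$E_+^2E_-^2=\left(v^2\delta^2+m_t^2-M^2-v^2k^2\right)^2+4m_t^2v^2k^2 .\tag{9}$$

The gap closes only at $k=0$ and

$$|\delta|=\delta_c=\sqrt3\,m_t/v .\tag{10}$$

One Majorana mode is massless there, so the transition is of Ising type with $c=1/2$. The neglected marginal terms give relative corrections of order $1/\ln(J/J')$.

For $|\delta|>\delta_c$, Eq. (9) lets us lower $M$ to zero without closing the gap. The remaining terms in Eq. (8) then pin $\langle n_1^z\rangle=-\langle n_2^z\rangle\neq0$. Hence the SDW survives at large $U$ for $\delta_c<\phi<\pi-\delta_c$, and the ground state is a rung singlet outside this interval.

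Extrapolating to $J'=J$, where $m_t\approx0.50J$ [14], gives $\delta_c\approx0.18\pi$. This estimate is uncontrolled, but it places the flux $0.8\pi$ of Ref. [4] just inside the ordered interval.

### C. Quarter filling and the spin density wave

The lowest energies of an isolated rung with zero to four bosons are

$$0,\quad -t_y,\quad \tfrac12\Big(U-\sqrt{U^2+16t_y^2}\Big),\quad U-t_y,\quad 2U .\tag{11}$$

Moving a boson between two singly occupied rungs costs at least

$$\Delta_c=2t_y+\tfrac12\Big(U-\sqrt{U^2+16t_y^2}\Big),$$

which lies between $0$ and $\min(U/2,2t_y)$. For $t_x\ll\Delta_c$, each rung holds one boson in the lower of the orbitals $|\pm\rangle=(|1\rangle\pm|2\rangle)/\sqrt2$. Its species defines a spin $\mathbf S_r$. Appendix A derives

$$H_{\rm eff}=\sum_r\left[J_zS^z_rS^z_{r+1}-J_\perp\left(S^x_rS^x_{r+1}+S^y_rS^y_{r+1}\right)\right],\tag{12}$$

with

$$
\begin{aligned}
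J_z&=\frac{t_x^2}{t_y}\left[\Big(\frac{8t_y}{U}-1\Big)\cos^2\frac\phi2+\frac{U+4t_y}{U+2t_y}\sin^2\frac\phi2\right],\\
J_\perp&=\frac{t_x^2}{t_y}\left[\Big(\frac{8t_y}{U}+1\Big)\cos^2\frac\phi2-\frac{\zeta\,U}{U+2t_y}\sin^2\frac\phi2\right].
\end{aligned}\tag{13}
$$

At finite $U$, $J_z+J_\perp$ is positive, so the species do not phase separate. The exact solution of the XXZ chain [15] then gives Néel order precisely when $J_z>J_\perp$. This condition is

$$
\boxed{\;\phi>\frac\pi2\quad(\zeta=+1),\qquad\qquad\tan^2\frac\phi2>1+\frac{U}{2t_y}\quad(\zeta=-1).\;}\tag{14}
$$

These boundaries become exact as $t_x\to0$. The first is independent of $U$ because it compares the parallel-spin and singlet states of two bosons, and neither state has double occupancy.

The transitions are of Berezinskii-Kosterlitz-Thouless type. On the ordered side, Baxter's formula [15] gives $|\langle\delta n_r\rangle|=\prod_{n\ge1}\tanh^2(n\lambda)$ with $\cosh\lambda=J_z/|J_\perp|$. This SDW is a Meissner phase. Reflection about a rung, combined with complex conjugation, preserves each Néel state and reverses the current on that rung. On the other side is a Mott insulator with counterflow superfluidity and $c=1$.

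For opposite fields, Eq. (14) excludes the SDW at $\phi\le\pi/2$, consistent with the null result of Ref. [4] at $2\pi/5$. At larger flux the SDW is present, and increasing $U$ destroys it at $U_c=2t_y[\tan^2(\phi/2)-1]$.

Where $J_\perp$ is small, we can prove the order for the full Hamiltonian (1).

**Theorem 1.** *There is an absolute constant $\kappa_0>0$ with the following property. Fix $t_y>0$, $0<U<\infty$, $\phi$, and $\zeta$ so that $|J_\perp|<\kappa_0J_z$, a condition independent of $t_x$. For all sufficiently small $t_x>0$ and all even $L$, the quarter-filled ladder satisfies:*

1. *Each sector $X=\pm1$ has a unique lowest state, with a gap of at least $J_z/4$ within that sector.*
2. *In both states, for all $r$ and $r'$,*
$$(-1)^{r-r'}\langle\delta n_r\,\delta n_{r'}\rangle\ge1-384\,\frac{|J_\perp|}{J_z}-Ct_x\ge\frac12 .\tag{15}$$
3. *Their energies differ by at most $C/L$.*

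*The constant $C$ and the threshold on $t_x$ are independent of $L$.*

The proof is in Appendix C. For equal fields, $J_\perp$ vanishes on the curve

$$\tan^2\frac\phi2=\frac{(U+2t_y)(U+8t_y)}{U^2}.\tag{16}$$

The theorem therefore gives an open interval of ordered fluxes for **every finite $U>0$**. At $\phi=\pi$ we have $|J_\perp|/J_z=U/(U+4t_y)$, so it also covers opposite fields near $\pi$ when $U/t_y$ is small.

### D. Quarter filling and the gapped vortex phase

Now take equal fields and $U=\infty$. The exchange (13) becomes isotropic and vanishes at $\phi=\pi/2$, so fourth-order processes matter there. For $\cos\phi=O(t_x^2/t_y^2)$, Appendix B gives

$$H_{\rm eff}=\sum_r\left(J_1\,\mathbf S_r\cdot\mathbf S_{r+1}+J_2\,\mathbf S_r\cdot\mathbf S_{r+2}\right)+O(t_x^6/t_y^5),\tag{17}$$

$$J_1=\frac{t_x^4}{t_y^3}\Big(\frac{17}{32}-\kappa\Big),\qquad J_2=\frac{3t_x^4}{8t_y^3},\qquad\kappa=\frac{t_y^2}{t_x^2}\cos\phi .\tag{18}$$

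Since $J_2>0$, the flux tunes the ladder through the frustrated Heisenberg chain. Its known phases [16–18] give the following sequence.

| Range | Phase |
|---|---|
| $\kappa<-1.02$ (that is, $0<J_2/J_1<0.241$) | gapless antiferromagnet |
| $-1.02<\kappa<17/32$ | gapped, dimerized |
| $17/32<\kappa<65/32$ | weakly dimerized according to Ref. [18] |
| $\kappa>65/32$ | ferromagnet |

The dimerized phase is a vortex lattice. To show this, assign a separate flux $\phi_r$ to each plaquette. No net current crosses a bond of the open ladder, so the two legs carry opposite currents $\pm\langle\partial H/\partial\phi_r\rangle$. By the Hellmann-Feynman theorem and Eq. (B1),

$$\Big\langle\frac{\partial H}{\partial\phi_r}\Big\rangle=\frac{t_x^2\sin\phi}{t_y}\Big\langle\mathbf S_r\cdot\mathbf S_{r+1}+\frac14\Big\rangle+O(t_x^4/t_y^3).$$

Current conservation then fixes the total rung current. Near $\phi=\pi/2$ and to leading order,

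$$|\langle j^\perp_r\rangle|=\frac{t_x^2}{t_y}\left|\langle\mathbf S_r\cdot\mathbf S_{r+1}-\mathbf S_{r-1}\cdot\mathbf S_r\rangle\right| .\tag{19}$$

At $\kappa=-7/32$ we have $J_1=2J_2$, and the ground states of Eq. (17) are gapped products of singlets [16]. The rung currents alternate with amplitude $3t_x^2/(4t_y)$, while $\langle\delta n_{l,r}\rangle=0$. Finite repulsion adds couplings of order $t_x^2/U$, which are small compared with the gap when $U\gg t_y^3/t_x^2$.

Extrapolating to $t_x=t_y$ and $\phi=2\pi/5$ gives $\kappa\approx0.31$, inside the dimerized range. This suggests an origin for the rung currents of Ref. [4], although it does not explain the SDW seen together with them. The next result constrains that SDW without any expansion in the hoppings.

**Theorem 2.** *Consider equal fields at quarter filling, with arbitrary $t_x,t_y>0$ and $\phi$, and let $w=2t_x+t_y$. Suppose that, for all large $L$, the ground-state energy at $N_{\uparrow,\downarrow}=L/2\pm1$ exceeds that at $N_{\uparrow,\downarrow}=L/2$ by at least $\Delta_s>0$. For any real pattern $|f_{l,r}|\le1$, let $m^2$ be the ground-state expectation of $\big[(2L)^{-1}\sum_{l,r}f_{l,r}\delta n_{l,r}\big]^2$. Then*

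$$\limsup_{L\to\infty}m^2\le\frac1{\Delta_s}\sqrt{\frac{512\,w^3}{U}} .\tag{20}$$

The proof is in Appendix D. The bound is useful only at very large $U$. It shows that an SDW of any period, including the one in Ref. [4], cannot keep both its amplitude and its spin gap as $U\to\infty$.

## IV. Conclusion

We have obtained the quarter-filled phase boundaries for all fluxes at strong rung hopping and proved a gapped SDW for both field directions. We have also derived a vortex lattice driven by frustrated superexchange. At half filling, field theory moves the instability of the vortex Mott insulator to $U=0$ and predicts an Ising boundary for opposite fields at large $U$.

Theorem 1 covers only part of the region (14). At $t_x=t_y$, the results that apply directly are the instability of Sec. III A, the mapping (7), and Theorem 2. Precise boundaries at equal hoppings, and the coexistence of rung currents with SDW order, remain open.

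## Appendix A: Details about the second-order couplings

Consider two neighboring rungs, each with one boson in $|+\rangle$. For equal species, a hop has amplitude $-t_x\cos(\phi/2)$ and costs $2t_y$. The two directions together give $E_\parallel=-t_x^2\cos^2(\phi/2)/t_y$.

For different species, a hop to the right turns $|+\rangle$ into $-t_x[\cos(\phi/2)|+\rangle+i\sin(\phi_\sigma/2)|-\rangle]$. The doubly occupied rung has the Hamiltonian

$$H_{\rm rung}=\begin{pmatrix}U&-2t_y\\-2t_y&0\end{pmatrix}\oplus\begin{pmatrix}U&0\\0&0\end{pmatrix}.$$

The first block acts on $(|11\rangle+|22\rangle)/\sqrt2$ and $(|12\rangle+|21\rangle)/\sqrt2$, and the second on the corresponding differences. The resolvent $G=(H_{\rm rung}+2t_y)^{-1}$ has the elements

$$
\begin{aligned}
G_0&=\langle{++}|G|{++}\rangle=\frac2U+\frac1{4t_y},\\
G_1&=\langle{+-}|G|{+-}\rangle=\frac{U+4t_y}{4t_y(U+2t_y)},\\
G_2&=\langle{+-}|G|{-+}\rangle=-\frac{U}{4t_y(U+2t_y)} .
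\end{aligned}
$$

The diagonal and spin-exchange elements of the effective Hamiltonian are

$$E_{\rm d}=-2t_x^2\Big[G_0\cos^2\frac\phi2+G_1\sin^2\frac\phi2\Big],\qquad E_{\rm x}=-2t_x^2\Big[G_0\cos^2\frac\phi2+\zeta G_2\sin^2\frac\phi2\Big].$$

Setting $J_z=2(E_\parallel-E_{\rm d})$ and $J_\perp=-2E_{\rm x}$ gives Eq. (13).

## Appendix B: Details about the fourth-order couplings

Set $U=\infty$, $\zeta=1$, $t_y=1$, $t=t_x$, and $z=e^{i\phi/2}$. Let $V$ be the leg hopping, $P$ the projector onto the low-energy states, and $G$ the inverse excitation energy on their complement. Let $\Pi_r=2\mathbf S_r\cdot\mathbf S_{r+1}+\frac12$ be the spin exchange.

Every state reached by one hop costs energy 2. Two hops across the same bond map the orbital state $|{++}\rangle$ to

$$t^2\left[(1+\Pi_r\cos\phi)(|{++}\rangle-|{--}\rangle)+i\Pi_r\sin\phi\,(|{+-}\rangle-|{-+}\rangle)\right].$$

Hence

$$H^{(2)}=-\frac{t^2}{2}\sum_r(1+\Pi_r\cos\phi),\qquad H^{(4)}=-\frac14PV^2GV^2P+\frac12\big(H^{(2)}\big)^2 .\tag{B1}$$

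To the required accuracy we evaluate $H^{(4)}$ at $\phi=\pi/2$. The last term is then spin independent, as are the contributions of disjoint bonds and of the states $|{--}\rangle$. Two kinds of intermediate state remain. For three consecutive rungs, write $p$ and $q$ for the exchanges on the first and second bonds.

*One excited orbital.* The state with $|-\rangle$ on the middle rung has amplitude $it^2(p-q)$ and costs 2. It contributes

$$-\frac{t^4}{8}(p-q)^2.\tag{B2}$$

*Occupations $(0,1,2)$.* List the spins in the order middle rung, leg 1 of the last rung, leg 2 of the last rung. The amplitude for the middle boson to be on leg $l$ is $t^2f_l/(2\sqrt2)$, where

$$f_1=(z^2+q)+(q+z^{-2}qp),\qquad f_2=(1+z^{-2}q)+(1+z^2p).$$

In each sum, the first bracket comes from hopping on the second bond first, and the other from the reverse order. For $z^2=i$,

$$f_1^\dagger f_1=f_2^\dagger f_2=6-pq-qp,\qquad f_1^\dagger f_2+f_2^\dagger f_1=4p+6q-2pqp .$$

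The middle orbitals $|+\rangle$ and $|-\rangle$ give costs 2 and 4. In the leg basis, $G$ thus has diagonal elements $3/8$ and off-diagonal elements $1/8$. The contribution is

$$-\frac{t^4}{32}\left[\frac34(6-pq-qp)+\frac14(2p+3q-pqp)\right].\tag{B3}$$

The occupations $(2,1,0)$ give the same expression with $p\leftrightarrow q$.

For spin $1/2$ we have $pq+qp=p+q+pqp-1$. Up to a constant, the sum for one triple is then

$$t^4\left[\frac{17}{128}(p+q)+\frac3{16}\,pqp\right].$$

The operator $pqp$ exchanges second neighbors, and each bulk bond belongs to two triples. This gives Eq. (18).

As a check, setting $p=q=-1$ in Eqs. (B2) and (B3) describes spinless fermions. The two occupation patterns give $-t^4/8$ per rung, and the states $|{--}\rangle$ give $-t^4/16$. Disjoint bonds and the last term of Eq. (B1) give $3t^4/8$. The total $3t^4/16$ agrees with the filled-band energy $-\int\frac{dk}{2\pi}\sqrt{1+2t^2\sin^2k}$.

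## Appendix C: Proof of Theorem 1

Set $t_y=1$. All $O(\cdot)$ estimates are uniform in $L$. We first work at unrestricted particle numbers.

**Step 1: local rotation.** Subtract $\mu(N_\uparrow+N_\downarrow)$ with $\mu=\Delta_c/2-1$, and a constant, to write $H=\sum_rh_r+\sum_bv_b$. Here $v_b$ is the leg hopping on the bond $b=(r,r+1)$. Let $P_r$ project onto the two states with one boson in $|+\rangle$, and let $Q_r=1-P_r$. By Eq. (11),

$$h_rP_r=0,\qquad h_r\ge(\Delta_c/2)\,Q_r .$$

For an interval $I$, put $P_I=\prod_{r\in I}P_r$, $Q_I=1-P_I$, and $h_I=\sum_{r\in I}h_r$. Then $P_bv_bP_b=0$. Following the local block diagonalization of Ref. [19], define

$$A_b=h_b^{-1}Q_bv_bP_b-{\rm H.c.},\qquad W=\prod_{b\ {\rm even}}e^{A_b}\prod_{b\ {\rm odd}}e^{A_b}.$$

We have $[A_b,h_b]=-v_b'$ with $v_b'=Q_bv_bP_b+{\rm H.c.}$ The unitary $W$ commutes with $X$, $N_\uparrow$, and $N_\downarrow$. It maps each term of $H$ to an operator on at most six rungs. Expanding term by term gives

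$$WHW^\dagger=\sum_rh_r+\sum_bQ_bv_bQ_b+\sum_{b,b'}[A_b,v_{b'}-c_{bb'}v'_{b'}]+\sum_rO(t_x^3),\tag{C1}$$

where $c_{bb}=1/2$ and the other $c_{bb'}$ are 0 or 1.

For $b=b'$, the low-energy block of the commutator is $-P_bv_bh_b^{-1}v_bP_b$. Up to a multiple of $P_b$, this is the bond term of Eq. (12). For adjacent bonds the block vanishes, because the commutator changes the particle numbers of the outer rungs. Disjoint bonds commute.

Any Hermitian $R$ on $I$ with $P_IRP_I=0$ satisfies, by the Cauchy-Schwarz inequality,

$$\pm R\le\|R\|\left[t_x+(1+t_x^{-1})Q_I\right].$$

Put $g=J_z/2$, which is of order $t_x^2$. Then $Q_I\le O(t_x^2)\,h_I/g$. It follows that the remaining second-order terms, divided by $g$, are bounded in both signs by $O(t_x)(h_I/g+1)$. The same bound holds for $Q_bv_bQ_b/g$ and for the third-order remainders divided by $g$.

Write $\sigma^z_r=2S^z_r$ and let $d_b=(1+\sigma_r^z\sigma_{r+1}^z)/2$ be the domain-wall projector. Up to a constant, $WHW^\dagger/g$ equals $K(1)$, where

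$$K(s)=\sum_r\frac{h_r}{g}+\sum_bP_bd_bP_b+s\sum_ru_r .\tag{C2}$$

Each $u_r$ acts on at most six rungs starting at $r$, commutes with $X$, and conserves particle numbers. It obeys

$$\pm u_r\le\eta\,(h_I/g+1),\qquad\eta=|J_\perp|/J_z+O(t_x).$$

**Step 2: domain-wall variables.** The gap lemma requires a unique unperturbed ground state, so we pass to a sector of fixed $X$.

A rung has 14 excited states, which we choose as joint eigenstates of $h_r$ and the rung factor of $X$. Add to each an auxiliary copy with the same energy and opposite parity. Extend $u_r$ by zero whenever a copy occurs in its support. Then $K(s)$ preserves the physical subspace.

The enlarged rung space is $\mathbb C^2\otimes\mathbb C^{15}$, with $X=\prod_r\sigma_r^x$. The operator $h_r$ acts only on the second factor and has a unique zero mode there. The definition of $\sigma^z_r$, and hence of $d_b$, extends to the whole space.

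In a sector $X=\pm1$, the first factors are labeled by the $L-1$ unconstrained values of $d_b$. An $X$-even operator on an interval is generated by $\sigma_r^x$, $d_b$, and operators on the second factors. Since $\sigma_r^x$ flips only the adjacent $d_b$, up to a sign at the boundary, such an operator remains local.

Combine the second factor of rung $r$ with the bond $(r,r+1)$ into one site, and add a spectator bond at the right end. Using $P_bd_bP_b=d_b-Q_bd_b$, we obtain

$$K(s)=\sum_rk_r+\sum_rw_r,\qquad k_r=\frac{h_r}g+d_{(r,r+1)},\qquad w_r=su_r-Q_bd_b .$$

For small $t_x$, $k_r$ has a unique zero mode and gap 1. Each $w_r$ acts on at most seven sites and obeys Eq. (2), after adjusting the $O(t_x)$ term in $\eta$. Choose $\kappa_0<\min(\eta_0(7),1/768)$.

The gap lemma now gives, in each sector and for all $0\le s\le1$, a unique ground state $\psi(s)$ with gap at least $1/2$. This state is continuous in $s$. At $s=0$ it is a superposition of the two Néel states. Conserved discrete quantum numbers cannot change along the path, so $\psi(s)$ is physical, with $N_\uparrow+N_\downarrow=L$ and $(N_\uparrow-N_\downarrow)^2=0$. This proves part 1.

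**Step 3: local energy.** Reset site $r$ of $\psi(s)$ to the zero mode of $k_r$. The resulting mixed state cannot have lower energy. The reset removes $\langle k_r\rangle$, leaves the other $\langle k_j\rangle$ unchanged, and affects at most seven terms $w_j$. With $e=\max_r\langle k_r\rangle$, Eq. (2) gives

$$e\le14\eta\,(7e+1).$$

For $\eta\le1/112$ this implies $e\le1$. In particular, $\langle Q_r\rangle=O(t_x^2)$.

**Step 4: long-range order.** Let $\Sigma=(-1)^{r-r'}\sigma_r^z\sigma_{r'}^z$. It commutes with $X$ and every $k_j$, and $\Sigma^2=1$. It also commutes with all but at most twelve $w_j$, however far apart $r$ and $r'$ are. Let $E$ be the energy of $\psi(s)$. The gap and Step 3 give

$$\frac12\left(1-\langle\Sigma\rangle^2\right)\le\langle\Sigma(K-E)\Sigma\rangle=\sum_j\langle\Sigma w_j\Sigma-w_j\rangle\le12\cdot2\eta\cdot8 .$$

Thus $\langle\Sigma\rangle^2\ge1-384\eta>0$. Since $\langle\Sigma\rangle=1$ at $s=0$, continuity gives $\langle\Sigma\rangle\ge1-384\eta$ at $s=1$.

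The corresponding state of $H$ is $W^\dagger\psi(1)$. We have $W\delta n_rW^\dagger=\delta n_r+O(t_x)$, and $\delta n_r=\sigma^z_r$ on the range of $P_r$. Together with $\langle Q_r\rangle=O(t_x^2)$, this proves part 2.

Finally, we use the trial state of Horsch and von der Linden [20]. The operator $\mathcal O=\sum_r(-1)^r\delta n_r$ reverses $X$ and satisfies $\langle\mathcal O^2\rangle\ge L^2/2$. Applying it to either lowest state gives a state in the other sector with excess energy $\langle[\mathcal O,[H,\mathcal O]]\rangle/(2\langle\mathcal O^2\rangle)=O(1/L)$. This proves part 3. ∎

## Appendix D: Proof of Theorem 2

Label the $\mathcal N=2L$ sites by $i,j$, and let $\psi$ be a ground state. Empty and doubly occupied sites, $|0\rangle$ and $|D\rangle$, carry spin zero. Let $T$ be the total hopping.

We first bound the double occupancy. For $i\neq j$, the operator $A=|{\downarrow}\rangle\langle D|_i\otimes|{\uparrow}\rangle\langle0|_j$ conserves both particle numbers and lowers the interaction by $U$. Since $\|[T,A]\|\le8w$,

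$$0\le\langle A^\dagger[H,A]\rangle\le-U\|A\psi\|^2+8w\|A\psi\| .$$

Hence $\|A\psi\|^2\le(8w/U)^2$. Sum over $i\ne j$ and use that at least $\mathcal N/2$ sites are empty. The mean double occupancy then obeys $\bar d\le2(8w/U)^2$.

For equal fields, the only part of $H$ that breaks spin rotation symmetry is the hopping $T_1$ that changes the number of doubly occupied sites. On a bond with amplitude $\tau$, it is

$$\left(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle\right)\left(\tau\langle0D|+\tau^*\langle D0|\right)+{\rm H.c.}$$

This connects singlets to the $S^z=0$ triplet, so $[S^x,[S^x,H]]=T_1$ for the total spin $S^x$. The Cauchy-Schwarz inequality gives

$$|\langle T_1\rangle|\le2\sqrt2\,w\mathcal N\sqrt{\bar d}\le32w^2\mathcal N/U .$$

For a Hermitian operator $Y$ that changes the total $S^z$ by $\pm1$, the gap assumption and the symmetry $X$ imply $\Delta_s\|Y\psi\|^2\le\frac12\langle[Y,[H,Y]]\rangle$. Apply this to $S^x$ and to $\mathcal O^y$, where $\mathcal O^a=\sum_if_iS^a_i$. In the second case each bond contributes at most $8|\tau|$ to the double commutator, and $\sum|\tau|\le w\mathcal N/2$. Therefore

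$$\|S^x\psi\|^2\le\frac{16w^2\mathcal N}{U\Delta_s},\qquad\|\mathcal O^y\psi\|^2\le\frac{2w\mathcal N}{\Delta_s}.\tag{D1}$$

We combine these bounds by an uncertainty-relation argument of the type used in Ref. [21]. The spin algebra gives

$$[S^x,\mathcal O^z\mathcal O^y]=i(\mathcal O^z)^2-i(\mathcal O^y)^2 .$$

Both $\|\mathcal O^z\|$ and $\|[\mathcal O^y,\mathcal O^z]\|$ are at most $\mathcal N/2$, so

$$\langle(\mathcal O^z)^2\rangle\le\|\mathcal O^y\psi\|^2+\mathcal N\|S^x\psi\|\left(\|\mathcal O^y\psi\|+\tfrac12\right).$$

Insert Eq. (D1), use $m^2=4\langle(\mathcal O^z)^2\rangle/\mathcal N^2$, and let $L\to\infty$ to obtain Eq. (20). ∎
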